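# Activation Patterns and Tverberg Partitions with Tolerance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study partitions of a point set in $\mathbb R^d$ into $r$ parts whose convex hulls keep a common point after any $t$ points are deleted. Let $N(t,d,r)$ be the least number of points that guarantees such a partition. We prove
$$N(t,d,r)\le rt+O\big(r\sqrt{tD}+rD\big),\qquad D=d\ln(r+t/d).$$
This determines $N(t,d,r)$ within a factor $O(\ln r)$ for all parameters, where earlier bounds left a polynomial gap. The error term is optimal up to logarithms unless $d$ is small, and up to a constant in a range of parameters. We also show that a random partition needs $\Theta(r(t+d\ln r))$ points in the worst case. The proof takes place in the parameter space of tropical signomials. After a random rescaling of the terms, a constant fraction of an activation pattern can be read from $O(\ln r)$ linear classifiers.

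**Keywords:** Tverberg's theorem, tolerance, activation fan, random partition

## 1 Introduction

We consider a finite set of points in $\mathbb R^d$, divided into $r$ parts. The division is a *Tverberg partition* if the convex hulls of the parts share a point, and it is *$t$-tolerant* if this remains true after deleting any $t$ points. We ask for the least number $N(t,d,r)$ of points that always admit a $t$-tolerant partition. Tverberg's theorem [Tve66] says that $N(0,d,r)=(r-1)(d+1)+1$.

The question goes back to Larman [Lar72], who proved $N(1,d,2)\le 2d+3$; see the survey [BS18]. Soberón and Strausz [SS12] obtained the general bound $(t+1)(r-1)(d+1)+1$, which Mulzer and Stein [MS14] improved in low dimension. García-Colín, Raggi and Roldán-Pensado [GRR17] showed that $N(t,d,r)=rt+o(t)$ for fixed $d$ and $r$. The work closest to ours is due to Soberón [Sob18], who analyzed a random partition and proved
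$$N(t,d,r)\le rt+\tilde O\big(r^2\sqrt{td}+r^3d\big),$$
where the tilde hides logarithms. The standard lower bound is $r(t+1+\lfloor d/2\rfloor)$ [Sob15]. These estimates are far apart when the parameters grow together. For $t=d=r$ they only place $N$ between $d^2$ and $d^3$, up to constants.

Random partitions have also been studied for their own sake. De Loera and Hogan [DH20] relate them to multiclass logistic regression. Har-Peled and Zhou [HZ21] use $\varepsilon$-nets around a centerpoint, an argument that requires parts of size about $d^2\ln d$. Related VC-dimension methods appear in abstract convexity [KS26, CHJL26].

We borrow our terminology from the work of Brandenburg, Loho and Montúfar [BLM24] on neural networks. They fix the data and subdivide the parameter space of a maximum of affine functions by *activation patterns*, which record the maximal term at each data point. The number of classification errors is then a function on the cones of a fan. For two terms, the patterns are the covectors of linear classifiers. Tolerance is the minimum of a similar count over the same parameter space. The fan has too many cones for a direct union bound, so we encode the relevant patterns by a few covectors. The encoding borrows precision sampling [AKO11] and random sign sketches [CCF04] from streaming algorithms, and it resembles error-correcting output codes [DB95].

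**Contributions.** We prove the upper bound in the abstract by showing that a uniformly random partition attains it (Theorem 4.1 and Corollary 4.2). Three constructions give lower bounds. Together they yield the following.

- For all parameters, $r(t+d)/2\le N(t,d,r)\le O(r(t+d\ln r))$.
- If $t\le d$, or if $d$ is at least a large constant times $\ln(rt)$, then $N(t,d,r)=rt+\tilde\Theta(r\sqrt{td}+rd)$.
- If $r$ is at most polynomial in $d$, then $N(t,d,r)\sim rt$ exactly when $t/(d\ln r)\to\infty$. In a range above this threshold, $N(t,d,r)=rt+\Theta(r\sqrt{td\ln r})$.
- The worst-case number of points needed by a random partition is $\Theta(r(t+d\ln r))$ for all parameters.

For example, $N(d,d,d)$ lies between $d^2\ln d/\ln\ln d$ and $d^2\ln d$, up to constants. We do not determine the exact logarithmic factor in $N(t,d,r)$ when $t$ is much smaller than $d\ln r$.

**Overview.** Section 2 expresses tolerance in parameter space. Section 3 shows how to read activated terms from covectors. Section 4 applies this to random partitions, and Section 5 contains the lower bounds.

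## 2 Tolerance in Parameter Space

Throughout, $d\ge1$, $r\ge2$ and $t\ge0$ are integers, and implied constants are absolute unless stated otherwise. Let $\mathcal D=(p_1,\dots,p_M)$ be data points in $\mathbb R^d$, not necessarily distinct. We describe a partition by a *labelling* $\pi\colon[M]\to[r]$.

As in [BLM24], a parameter $\theta=(a_1,s_1,\dots,a_r,s_r)\in\mathbb R^{r(d+1)}$ defines affine terms $f_j(x)=a_j+\langle s_j,x\rangle$ and the tropical signomial $\max_j f_j$. A data point *activates* the terms that attain the maximum there. The parameters with a given activation pattern form a cone, and these cones make up the *activation fan*. Adding one affine function to all terms preserves the pattern, so we work in
$$\Theta_0=\{\theta : f_1+\dots+f_r\equiv0\}.$$

**Definition 2.1 (Hits).** An index $i$ is a *hit* of $\theta\in\Theta_0$ if $f_{\pi(i)}(p_i)\ge0$. We write $\operatorname{hit}_\pi(\theta)$ for the number of hits, and $\operatorname{hit}(\pi)=\min_{\theta\in\Theta_0}\operatorname{hit}_\pi(\theta)$.

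The next statement is the dual form of Sarkaria's criterion [Sar92], which also underlies [Sob18]. We include the short proof.

**Proposition 2.2.** *The labelling $\pi$ is $t$-tolerant if and only if $\operatorname{hit}(\pi)>t$.*

*Proof.* Let $I\subseteq[M]$ be the indices that remain after a deletion. By Gordan's theorem, exactly one of the following holds. Either some $\theta\in\Theta_0$ has no hit in $I$, or there is a nonzero $\lambda\in\mathbb R_{\ge0}^I$ with $\sum_{i\in I}\lambda_if_{\pi(i)}(p_i)=0$ for all $\theta\in\Theta_0$. The second condition says that the vector
$$\sum_{i\in I,\ \pi(i)=j}\lambda_i(1,p_i)$$
does not depend on $j$. Its first coordinate is then positive, so such a $\lambda$ exists exactly when the $r$ remaining convex hulls meet. Hence a deletion destroys the intersection exactly when it contains all hits of some $\theta$. ∎

Not being a hit is an open condition. Therefore $\operatorname{hit}(\pi)$ is attained at a *generic* parameter, meaning one with $f_j(p_i)\ne0$ for all $i,j$. For the same reason, the examples in Section 5 can be perturbed into general position.

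**Remark 2.3 (Counting Cones).** On $\Theta_0$ every activated term is nonnegative, so each data point that activates its own label is a hit. On a fixed maximal cone of the activation fan, a random labelling has about $M/r$ such points, with failure probability exponentially small in $M/r$. The fan has dimension about $rd$, so a union bound over its cones needs $M$ of order at least $r^2d$.

We can do better because the signs of the terms survive multiplication by positive weights $w_j$. Terms activated in $\max_j w_jf_j$ are also nonnegative, and for random weights they have a much shorter description.

We close with three standard facts. Put $\operatorname{sgn}0=1$. Let $\mathcal C\subseteq\{\pm1\}^M$ be the set of *covectors* $(\operatorname{sgn}\ell(p_i))_{i\in[M]}$ of affine functions $\ell$. Its VC-dimension is at most $d+1$.

- **Sauer–Shelah lemma.** If $M\ge d+1$, then $|\mathcal C|\le(eM/(d+1))^{d+1}$.
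- **Haussler's packing bound** [Hau95]. For $0<\delta\le1$ there is a *$\delta$-net* $\mathcal N\subseteq\mathcal C$ with $|\mathcal N|\le e(d+2)(2e/\delta)^{d+1}$. This means that each covector differs from some member of $\mathcal N$ in at most $\delta M$ entries.
- **Bernstein's inequality.** A sum of independent centered variables, each bounded by $2$ in absolute value and with total variance at most $V$, exceeds $\sqrt{2Vx}+2x$ with probability at most $e^{-x}$.

## 3 Activation Patterns from Few Covectors

We now make the short description of Remark 2.3 precise. For the moment we look at a single data point $p$ and its vector of terms $y=(f_1(p),\dots,f_r(p))$.

**Definition 3.1 (Random Code).** A *random code of length $L$* consists of weights $w_j=1/U_j$ with $U_j$ uniform on $(0,1)$, and uniform signs $\sigma_{lj}\in\{\pm1\}$, for $j\in[r]$ and $l\in[L]$. All these variables are independent. The *agreement* of $y\in\mathbb R^r$ with the label $j$ is
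$$A_j(y)=\frac1L\,\Big|\Big\{l\in[L] : \operatorname{sgn}\Big(\sum_{k=1}^r\sigma_{lk}w_ky_k\Big)=\sigma_{lj}\Big\}\Big|.$$

Each $\sum_k\sigma_{lk}w_kf_k$ is an affine function. Thus, once the code is fixed, $L$ covectors determine all agreements at all data points.

**Proposition 3.2.** *Let $y\ne0$ satisfy $\sum_jy_j=0$, and let $L\ge128$.*

1. *If $y_j<0$, then $\Pr[A_j(y)\ge5/8]\le e^{-L/32}$.*
2. *With probability at least $1/64$, some $j$ has $A_j(y)\ge13/16$.*

*Proof.* Condition on the weights and put $R_l=\sigma_{lj}\sum_{k\ne j}\sigma_{lk}w_ky_k$. The variables $R_l$ are independent and symmetric, with variance $\sum_{k\neq j}(w_ky_k)^2$. Position $l$ agrees with the label $j$ if $w_jy_j+R_l>0$, and disagrees if $w_jy_j+R_l<0$. For $y_j<0$ each position therefore agrees with probability at most $1/2$. Hoeffding's inequality gives (1).

For (2), scale $y$ so that $\sum_k|y_k|=2$. The positive entries then sum to $1$. For each $k$ we have
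$$\Pr[w_k|y_k|>8]=\frac{|y_k|}8,\qquad \mathbb E\big[(w_ky_k)^2;\ w_k|y_k|\le8\big]=\int_{|y_k|/8}^1\frac{y_k^2}{z^2}\,dz\le8|y_k|.$$
A union bound and Markov's inequality give, for each $j$,
$$\Pr\Big[\sum_{k\ne j}(w_ky_k)^2>64\Big]\le\frac28+\frac{16}{64}=\frac12 .$$
For $y_j>0$, let $G_j$ be the event that $w_jy_j\ge16$ and $\sum_{k\ne j}(w_ky_k)^2\le64$. On $G_j$, the rescaled signomial activates the term $j$ and no other, so these events are disjoint. By independence $\Pr[G_j]\ge y_j/32$. Hence one of them occurs with probability at least $1/32$.

Fix weights in $G_j$. By symmetry and Chebyshev's inequality,
$$\Pr[R_l\le-16]\le\frac12\cdot\frac{64}{256}=\frac18.$$
Each position thus agrees with probability at least $7/8$. Hoeffding's inequality gives $\Pr[A_j(y)<13/16]\le e^{-L/128}<1/2$, which proves (2). ∎

## 4 Random Partitions

Section 3 shows that one code finds a positive term at a constant fraction of the data points and rarely reports a negative one. We now use several codes to cover almost all points. We approximate their covectors at increasing precision and sum the resulting errors, as in the chaining method for empirical processes.

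**Theorem 4.1.** *There is an absolute constant $K$ with the following property. Let $\mathcal D$ consist of $M\ge1$ points in $\mathbb R^d$, let $u\ge0$, and put*
$$m=M/r,\qquad Q=d\ln(r+m/d)+u.$$
*With probability at least $1-e^{-u}$, a uniformly random labelling satisfies*
$$\operatorname{hit}(\pi)\ge m-K\sqrt{mQ}.$$

*Proof.* Put $\varepsilon=\sqrt{Q/m}$. We may assume $\varepsilon\le1/2$, since otherwise the claim is trivial for $K\ge2$. In particular $M\ge d+1$. Set
$$S=\lceil128\ln(1/\varepsilon)\rceil,\qquad L=\lceil32\ln(4r^2S/\varepsilon)\rceil\ge128 .$$
Since $1/\varepsilon=O(\sqrt{m/d})$, we have $dL=O(Q)$. The Sauer–Shelah lemma gives $\ln|\mathcal C|=O(Q)$. For $s\in[S]$ define
$$\gamma_s=e^{-s/128},\qquad \eta_s=\frac1{16(s+2)^2},\qquad \alpha_s=\frac58+\frac1{8(s+1)},\qquad \delta_s=\frac{\gamma_s\eta_s}{s}.$$
Then $\gamma_S\le\varepsilon$, and
$$\tfrac58+\eta_s\le\alpha_s\le\tfrac{13}{16}-\eta_s,\qquad \alpha_{s-1}-\alpha_s\ge\eta_{s-1}+\eta_s\quad(s\ge2).\tag{1}$$
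Fix a $\delta_s$-net $\mathcal N_s$ with $\ln|\mathcal N_s|=O(ds)$.

**Step 1: Sketches.** A *sketch* is a list of $S$ independent random codes $(w^\tau,\sigma^\tau)$ of length $L$, drawn independently of $\pi$. For a generic $\theta$, let $B^{\tau,l}\in\mathcal C$ be the covector of $\sum_k\sigma^\tau_{lk}w^\tau_kf_k$, and put
$$A(i;\tau,j)=\frac1L\big|\{l : B^{\tau,l}_i=\sigma^\tau_{lj}\}\big|.$$
Call the sketch *faithful* for $\theta$ if the following hold.

- **(F1)** For each $s\in[S]$, all but at most $512\gamma_sM$ indices $i$ have $A(i;\tau,j)\ge13/16$ for some $\tau\le s$ and some $j$.
- **(F2)** At most $\varepsilon m$ indices $i$ admit a pair $(\tau,j)$ with $f_j(p_i)<0$ and $A(i;\tau,j)\ge5/8$.

By Proposition 3.2, the expected number of exceptions in (F1) at level $s$ is at most $(63/64)^sM\le\gamma_s^2M$. By Markov's inequality, (F1) fails with probability at most $\sum_s\gamma_s/512\le1/4$. The expected number of indices in (F2) is at most $MrSe^{-L/32}\le\varepsilon m/4$. Hence, for each fixed generic $\theta$, the sketch is faithful with probability at least $1/2$.

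**Step 2: Predictions.** Fix a sketch. A *history of length $s$* is a choice of covectors $B^{\tau,l,k}\in\mathcal N_k$ for all $\tau\le k\le s$ and $l\in[L]$. There are at most $\exp(O(Qs^3))$ histories of length $s$. Define $A_k(i;\tau,j)$ as above, with $B^{\tau,l,k}$ in place of $B^{\tau,l}$.

A history determines partial maps $h_0,h_1,\dots,h_s$ from $[M]$ to pairs $(\tau,j)$. The map $h_0$ is nowhere defined. Say that a pair $(\tau,j)$ *qualifies* for $i$ at level $k$ if $\tau\le k$ and $A_k(i;\tau,j)\ge\alpha_k$. If $h_{k-1}(i)$ is defined and qualifies at level $k$, put $h_k(i)=h_{k-1}(i)$. Otherwise let $h_k(i)$ be the lexicographically first qualifying pair, and leave it undefined if there is none.

Let $g_k(i)$ be the label $j$ in $h_k(i)$. The partial maps $g_k$ depend only on the sketch and the history, and not on $\pi$.

**Step 3: Concentration.** For a partial map $g$ from $[M]$ to $[r]$, put
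$$Z(g)=|\{i : g(i)=\pi(i)\}|-|\operatorname{dom}g|/r .$$
Let $x_s=K_1Qs^3$ for a large absolute constant $K_1$. Let $E$ be the event that $\pi$ satisfies both of the following.

- **(E1)** For each $s$ and each history of length $s$ in which $g_s$ and $g_{s-1}$ differ at no more than $600\gamma_sM$ indices,
$$Z(g_s)-Z(g_{s-1})\ge-\sqrt{2400\gamma_smx_s}-2x_s .$$
- **(E2)** For each history of length $S$ and all $B,B'\in\mathcal C$ that differ in at most $\delta_SM$ entries,
$$|\{i : B_i\ne B_i',\ g_S(i)=\pi(i)\}|\le2\delta_Sm+3x_S .$$

The difference in (E1) is a sum of independent centered variables, one for each index where the maps differ. Each is bounded by $2$ and has variance at most $2/r$. The count in (E2) is binomial with mean at most $\delta_Sm$. By Bernstein's inequality, a single instance of (E1) fails with probability at most $e^{-x_s}$, and a single instance of (E2) with probability at most $e^{-x_S}$.

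There are $\exp(O(Qs^3))$ instances of (E1) at level $s$, and $\exp(O(QS^3))$ instances of (E2). For large $K_1$, using $Q\ge u+\ln 2$, we get
$$\Pr[\text{not }E]\le\sum_{s\ge1}e^{-10Qs}+e^{-10Q}\le\tfrac12e^{-u}.\tag{2}$$
This holds for every sketch.

**Step 4: Counting hits.** Suppose that $E$ holds and that the sketch is faithful for a generic $\theta$. We claim that $\operatorname{hit}_\pi(\theta)\ge m-O(\varepsilon m)$.

Take the history in which $B^{\tau,l,s}$ is a member of $\mathcal N_s$ nearest to $B^{\tau,l}$. Call $i$ *$s$-stable* if, for each $\tau\le s$, at most $\eta_sL$ positions $l$ have $B_i^{\tau,l,s}\ne B_i^{\tau,l}$. At such an index $|A_s-A|\le\eta_s$ for all $\tau\le s$ and all $j$. The total number of differing entries at level $s$ is at most $sL\delta_sM$. So at most $\gamma_sM$ indices are not $s$-stable.

By (F1) and (1), the map $h_s$ is undefined at no more than $513\gamma_sM$ indices. Suppose that $s\ge2$, that $h_{s-1}(i)$ is defined, and that $i$ is stable at levels $s-1$ and $s$. Then (1) gives
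$$A_s(i;h_{s-1}(i))\ge\alpha_{s-1}-\eta_{s-1}-\eta_s\ge\alpha_s,$$
so $h_s(i)=h_{s-1}(i)$. Hence $g_s$ and $g_{s-1}$ differ at no more than $515\gamma_{s-1}M\le600\gamma_sM$ indices. For $s=1$ the last bound is trivial.

Thus (E1) applies at every level. For $I=\{i : g_S(i)=\pi(i)\}$, summation gives
$$|I|\ge m-513\gamma_Sm-O\Big(\sqrt{mQ}\,\sum_{s\ge1}\sqrt{\gamma_ss^3}\Big)-O(QS^4)=m-O(\varepsilon m).$$
Here we used that the series converges and that $QS^6=\varepsilon m\cdot\varepsilon S^6=O(\varepsilon m)$.

Next apply (E2) to the $SL$ pairs $B^{\tau,l},B^{\tau,l,S}$. The number of indices in $I$ that are not $S$-stable is at most
$$\frac{SL(2\delta_Sm+3x_S)}{\eta_SL}=2\gamma_Sm+O(QS^6)=O(\varepsilon m).$$
Every other $i\in I$ satisfies $A(i;\tau,\pi(i))\ge\alpha_S-\eta_S\ge5/8$ for some $\tau$. By (F2), all but $\varepsilon m$ of these indices are hits. This proves the claim. Let $K\ge2$ be a valid constant in it.

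**Step 5: Removing the sketch.** Call $\pi$ *bad* if $\operatorname{hit}(\pi)<m-K\varepsilon m$. For each bad $\pi$, fix a generic minimizer $\theta(\pi)$. The sketch is independent of $\pi$, so by Step 1 it is faithful for $\theta(\pi)$ with conditional probability at least $1/2$. When it is faithful, Step 4 shows that $E$ fails. Therefore
$$\tfrac12\Pr[\pi\text{ is bad}]\le\Pr[\text{not }E],$$
and (2) finishes the proof. ∎

**Corollary 4.2.** *With $D=d\ln(r+t/d)$, we have*
$$N(t,d,r)\le rt+O\big(r\sqrt{tD}+rD\big)=O\big(r(t+d\ln r)\big).$$
*On any data set of at least this size, a uniformly random labelling is $t$-tolerant with probability greater than $1/2$.*

*Proof.* Let $m=\lceil t+b(\sqrt{tD}+D)\rceil$ for a large constant $b$, and take $u=1$. Then $m/d=O(b(r+t/d))$, so $Q=O(D\ln b)$. It follows that
$$K\sqrt{mQ}=O(\sqrt{b\ln b})\cdot(\sqrt{tD}+D)<m-t$$
when $b$ is large. Theorem 4.1 and Proposition 2.2 give the claim for $M=rm$, and further points cannot decrease the tolerance. The last estimate follows from $D\le d\ln r+t$. ∎

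## 5 Lower Bounds

We now examine how much of Corollary 4.2 is necessary. We repeatedly use the known bound [Sob15]
$$N(t,d,r)\ge r(t+1+\lfloor d/2\rfloor)\ge rt+rd/2.\tag{3}$$
To see it, place fewer points on the moment curve. Some part can then be reduced to at most $\lfloor d/2\rfloor$ points by $t$ deletions. These span a face of the cyclic polytope that contains no other data point.

In the constructions we specify arbitrary affine *scores* $\phi_1,\dots,\phi_r$ and subtract their mean to obtain a parameter in $\Theta_0$. A data point is then a hit exactly when the score of its label is at least the mean score.

### 5.1 Clusters and the Threshold for Random Partitions

Let $N_{\mathrm{rand}}(t,d,r)$ be the least $N$ such that, on every data set of at least $N$ points, a uniformly random labelling is $t$-tolerant with probability greater than $1/2$.

**Theorem 5.1.** *For all parameters, $N_{\mathrm{rand}}(t,d,r)=\Theta(r(t+d\ln r))$.*

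*Proof.* The upper bound is Corollary 4.2. By (3), it remains to prove a lower bound $\Omega(rd\ln r)$ for $t=0$ and large $r$.

Take $k=\lceil d/2\rceil$ clusters of $n=\lfloor\frac12r\ln r\rfloor$ points each. The points of cluster $a$ have the form $(e_a,z)\in\mathbb R^k\times\mathbb R^{\lfloor d/2\rfloor}$. Choose the vectors $z$ so that any $\lfloor d/2\rfloor$ of them are linearly independent.

Call a cluster *full* if all labels occur in it. Occupancy events are negatively associated [DR98], so a cluster is full with probability at most
$$\big(1-(1-1/r)^n\big)^r\le\exp(-r^{1/3}).$$
For large $r$, the expected number of points in full clusters is at most $k/10$. With probability at least $1/2$ there are fewer than $k/5$ such points, and hence at most $\lfloor d/2\rfloor$.

In that case, choose scores linear in $z$ such that each point of a full cluster has score $-1$ for its own label and $0$ for the others. For every other cluster $a$, add $Wx_a$ to the score of a label missing from it. For large $W$ there is no hit, so the labelling is not a Tverberg partition. ∎

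### 5.2 Grids

A well-chosen labelling can put every label into every cluster. We next add a second family of clusters, which forces a logarithmic factor for all labellings. Put $\rho=\min(r,d)$. Let $\beta(n,\delta,\nu)$ be the expected maximum of $\nu$ independent binomial variables with parameters $n$ and $\delta$.

**Lemma 5.2.** *Let $d\ge2$, $k=\lfloor d/2\rfloor$ and $0<\delta<1$. Let $n,\nu$ be positive integers with $\nu\le\rho/(8n^3)$. There are $knr$ points in $\mathbb R^d$ on which every labelling satisfies*
$$\operatorname{hit}(\pi)\le k\big(\delta n+n-\beta(n,\delta,\nu)\big).$$

*Proof.* Use points $(e_a,e_b)\in\mathbb R^k\times\mathbb R^k$, with coordinates $(x,x')$. We call $a$ the row and $b$ the column. Put $nr$ points in each row, spread as evenly as possible over the columns. Each position is used at most $\mu=\lceil nr/k\rceil\le4nr/\rho$ times.

Fix $\pi$. For a set $J$ of columns and labels $c_0,c_1,\dots,c_k$, consider the scores
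$$\phi_c=\sum_{a\in[k]:\ c_a=c}x_a\;+\;2r\,\mathbf 1[c=c_0]\sum_{b\in J}x'_b .$$
A point whose column is in $J$ is a hit exactly when its label is $c_0$. Any other point in row $a$ is a hit exactly when its label is $c_a$.

Put each column into $J$ independently with probability $\delta$. Let $c_0$ be the rarest label in the columns of $J$. The expected number of hits of the first kind is then at most $\delta kn$.

Now fix a row $a$. At least $r/(n+1)$ labels occur at most $n$ times in it. We greedily select such labels so that their sets of columns in this row are disjoint. Each selection excludes at most $n\mu$ labels, including itself. We therefore obtain at least
$$\frac{r}{(n+1)n\mu}\ge\frac{\rho}{8n^3}\ge\nu$$
labels, and we keep $\nu$ of them.

Pad each of their column sets to size $n$ with new fictitious columns, which also enter $J$ independently with probability $\delta$. The numbers $X_c$ of columns in $J$ are then independent binomial variables. Choose $c_a$ to maximize $X_c$. Given all the $X_c$, each column of $c_a$ lies outside $J$ with probability $1-X_{c_a}/n$. So row $a$ has at most $n-\beta(n,\delta,\nu)$ hits of the second kind in expectation. Some outcome has at most the expected total number of hits. ∎

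**Theorem 5.3.** *Put $\Lambda=d\ln\rho$. There is an absolute constant $c>0$ such that:*

1. *if $1\le t\le\Lambda$, then $N(t,d,r)\ge c\,r\Lambda/\ln(4\Lambda/t)$;*
2. *if $1\le t\le d\rho^{1/9}$, then $N(t,d,r)\ge rt+c\,r\min\{t,\sqrt{t\Lambda}\}$.*

*Proof.* For bounded $\rho$ both statements follow from (3), so let $\rho$ be large. Lemma 5.2 then applies whenever $n\le\rho^{1/8}$ and $\nu\le\lceil\sqrt\rho\rceil$.

(1) Take
$$\delta=\frac t{4\Lambda},\qquad \nu=\lceil\sqrt\rho\rceil,\qquad n=\Big\lfloor\frac{\ln\rho}{4\ln(1/\delta)}\Big\rfloor .$$
If $n=0$, the claim again follows from (3). Otherwise $n\le\ln\rho$ and $\delta\ge\delta^n\ge\rho^{-1/4}$. Hence
$$n-\beta\le n(1-\delta^n)^\nu\le n\exp(-\rho^{1/4})\le n\delta .$$
Every labelling satisfies $\operatorname{hit}(\pi)\le2\delta kn\le t$. So $N(t,d,r)>knr$, which has the required order.

(2) Put $\lambda=\min(\ln\rho,t/d)$, so that the minimum in the statement equals $\sqrt{td\lambda}$. If $\lambda$ is bounded, then $t=O(d)$ and (3) suffices. Assume that $\lambda$ is large, and take $\delta=1/2$ and $\nu=\lceil e^{\lambda/2}\rceil$.

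We use the standard lower estimate for a maximum of binomial variables: there is an absolute $c_1\in(0,1]$ with
$$\beta(n,\tfrac12,\nu)\ge\tfrac n2+c_1\sqrt{n\ln\nu}\qquad\text{whenever }n\ge\ln\nu .$$
Put $\Delta=\frac{c_1}4\sqrt{td\lambda}$ and $n=\lfloor(t+\Delta)/k\rfloor$. Then $\ln\nu\le n\le6t/d\le\rho^{1/8}$ and $kn\ge t/2$. Since $k\ge d/3$, Lemma 5.2 gives
$$\operatorname{hit}(\pi)\le kn-c_1\sqrt{kn\cdot k\ln\nu}\le t+\Delta-c_1\sqrt{td\lambda/12}\le t .$$
Thus $N(t,d,r)>knr\ge r(t+\Delta-d)$. Finally, $\Delta\ge c_1d\lambda/4\ge2d$ for large $\lambda$. ∎

### 5.3 Large Tolerance

The grids cover $t\le d\rho^{1/9}$. For larger $t$ we use a second moment argument for halfspace discrepancy, in the spirit of Alexander [Ale90].

**Proposition 5.4.** *There are absolute constants $c,K'>0$ such that, if $t\ge d\ge K'\ln(rt)$, then*
$$N(t,d,r)\ge rt+\frac{c\,r\sqrt{td}}{\ln^{5/4}(rt)}.$$

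*Proof.* For some $q=O(\ln(rt))$ there are $2rt$ unit vectors in $\mathbb R^q$ whose pairwise inner products have absolute value at most $1/2$. Normalized random sign vectors have this property. Let $k=\lfloor d/(q+1)\rfloor$, and let $n\le2t$ be chosen below. In each of $k$ coordinate blocks $\mathbb R^{q+1}$, place $nr$ points $(1,z_i)$, using distinct vectors $z_i$ from this family.

Fix a labelling and a block. Its two rarest labels $j,j'$ occur on $n'\le2n$ points in total. Give these points signs $\chi_i=1$ and $\chi_i=-1$, respectively, and let $G$ be the Gram matrix of their vectors $z_i$. For a standard Gaussian vector $\xi$,
$$\mathbb E\Big(\sum_i\chi_i\operatorname{sgn}\langle\xi,z_i\rangle\Big)^2=\frac2\pi\sum_{i,i'}\chi_i\chi_{i'}\arcsin G_{ii'}=\sum_{h\text{ odd}}b_h\,\chi^{\mathsf T}G^{\circ h}\chi .$$
Here $b_h=\Theta(h^{-3/2})$ are the Taylor coefficients of $\frac2\pi\arcsin$, and $G^{\circ h}$ is the entrywise power. Each $G^{\circ h}$ is positive semidefinite by the Schur product theorem. For the least odd $h\ge\log_2(8t)$, diagonal dominance gives $\chi^{\mathsf T}G^{\circ h}\chi\ge n'/2$.

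Put $\kappa=\sqrt{b_h/8}\le1/2$. After a possible change of sign, some $\xi$ orthogonal to no $z_i$ satisfies
$$\sum_i\chi_i\operatorname{sgn}\langle\xi,z_i\rangle\le-2\kappa\sqrt{n'} .$$
In the coordinates $(x_0,z)$ of this block, add $\zeta x_0+\langle\xi,z\rangle$ to $\phi_j$ and $\zeta x_0-\langle\xi,z\rangle$ to $\phi_{j'}$, for a small $\zeta>0$. Points with other labels are not hits, and the number of hits in the block is at most $n'/2-\kappa\sqrt{n'}$. This expression is nondecreasing in the integer $n'\ge 0$. Summing over the blocks gives
$$\operatorname{hit}(\pi)\le kn-\kappa k\sqrt n .$$

Put $\Delta=\kappa\sqrt{kt}/2$ and $n=\lfloor(t+\Delta)/k\rfloor\le 2t$. Then $kn\ge t/2$, so $\operatorname{hit}(\pi)\le t$ and $N(t,d,r)>r(t+\Delta-k)$. If $\Delta\ge2k$, this is at least $rt+r\Delta/2$. Otherwise $\Delta<d$, and (3) gives the same bound. Since $\Delta=\Omega(\sqrt{td}/\ln^{5/4}(rt))$, the claim follows. ∎

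We collect the consequences of the upper and lower bounds.

**Corollary 5.5.** *Let $t\ge1$.*

1. *If $t\le d$ or $d\ge K'\ln(rt)$, then $N(t,d,r)-rt$ equals $r(\sqrt{td}+d)$ up to a factor polylogarithmic in $rt$.*
2. *Fix $a\ge1$ and suppose $r\le d^a$. Then $N(t,d,r)=O(rt)$ if and only if $t=\Omega(d\ln r)$, and $N(t,d,r)\sim rt$ if and only if $t/(d\ln r)\to\infty$.*
3. *If $r\le d^a$ and $d\ln r\le t\le d\,r^{1/(9a)}$, then $N(t,d,r)=rt+\Theta_a\big(r\sqrt{td\ln r}\big)$.*

*Proof.* All upper bounds come from Corollary 4.2. The lower bound in (1) is (3) for $t\le d$ and Proposition 5.4 otherwise.

For the other statements, note that $r^{1/a}\le\rho\le r$, so $\Lambda=\Theta_a(d\ln r)$. The lower bound in the third statement is Theorem 5.3(2). If $t/\Lambda\to0$, then Theorem 5.3(1) gives $N/(rt)\to\infty$.

Finally, suppose that $t/\Lambda$ is bounded. If $t\le d\rho^{1/9}$, then Theorem 5.3(2) keeps $N/(rt)$ away from $1$. Otherwise $\rho$ is bounded and $t=O(d)$, so inequality (3) does the same. ∎

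**Remark 5.6 (Remaining Gaps).** For $t\ll d\ln r$, our bounds on $N(t,d,r)$ can differ by a factor up to $O(\ln r)$. By Theorem 5.1, uniformly random partitions cannot improve the upper bound there. We also make no claim that the error term is optimal when $d$ is fixed and $t\to\infty$.
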